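# A short proof that codegree Turán densities accumulate at 1 − 1/r

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Liu, Schülke and Sun proved that, for all $k\ge3$ and $r\ge1$, the number $1-1/r$ is an accumulation point of the codegree Turán densities of single $k$-graphs. We give a short self-contained proof that treats all $r$ at once. It uses no induction on $r$ and does not assume the case $r=1$. The same argument shows that $1/(2-\alpha)$ is an accumulation point whenever $\alpha$ is the codegree Turán density of a $k$-graph.

## 1. Introduction

Fix $k\ge3$. For a $k$-graph $H$ and a $(k-1)$-set $A$ of vertices, let
$$N_H(A)=\{v: A\cup\{v\}\in E(H)\}.$$
All other vertices, including those of $A$, are *non-neighbours* of $A$. The minimum codegree is $\delta(H)=\min_A|N_H(A)|$.

For a $k$-graph $F$ with at least one edge, let $\mathrm{ex}_{\rm co}(n,F)$ be the largest value of $\delta(H)$ over all $F$-free $k$-graphs $H$ on $n$ vertices. Mubayi and Zhao [7] introduced the *codegree Turán density*
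$$\gamma(F)=\lim_{n\to\infty}\mathrm{ex}_{\rm co}(n,F)/n\in[0,1)$$
and showed that the limit exists. Let $\Gamma^{(k)}$ be the set of all these densities. We reprove the following theorem.

**Theorem 1** (Li, Liu, Schülke and Sun [6]). *For all integers $k\ge3$ and $r\ge1$, the number $1-1/r$ is an accumulation point of $\Gamma^{(k)}$ from above.*

### Previous proofs

Piga and Schülke [8] proved the case $r=1$ using cycle-like hypergraphs called zycles. Their upper bound finds a zycle of bounded length by averaging, and then passes to a single factorial length by supersaturation. Their lower bound labels vertices modulo a prime, with an exceptional class that requires a case analysis.

I know of two proofs of Theorem 1, and both start from the case $r=1$.

* The proof in [6] quotes both zycle bounds and supersaturation. It builds the forbidden hypergraphs recursively, by blowing up and attaching zycles, and carries an upper and a lower bound through an induction on $r$.
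* Ai, Ding, Liu and Yang [2] use tree suspensions to prove that $x\mapsto1/(2-x)$ maps $\Gamma^{(k)}$ into itself. Iterating this map deduces Theorem 1 from the separately proved fact that $0$ is an accumulation point [1, 8].

### What is new

We forbid the product of all $m$-vertex $k$-graphs whose minimum codegree is at least $(1-1/r+\varepsilon)m$. The upper bound is then just the standard proof of supersaturation, which the zycle argument needs anyway. No cycle or other configuration has to be found.

The new part is a direct lower bound for this product, which has two ingredients.

1. One application of the pigeonhole principle replaces both the recursion of [6] and the transfer theorem of [2].
2. Labels summing to $1$ modulo a power of $k$ replace the prime, the exceptional class and the case analysis of [8].

Section 2 is the whole proof, including the case $r=1$. The price of its brevity is that the forbidden hypergraph is very large. Section 3, which is not needed for Theorem 1, proves a strengthening that appears to be new.

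Several ideas are borrowed. The sampling argument goes back to [7]. Products have been used for upper bounds before: see Xiao and Yang [9, Lemma 2.1] and the earlier papers [1, 3]. The shape of our host hypergraph comes from [6], and the idea of following a linear recurrence on vertex labels comes from [8].

### Tools

We use only two classical facts. The appendix recalls a short proof of the second.

**Hoeffding's inequality** [5]. If $X$ is binomial with at most $m$ trials and $\tau>0$, then $\Pr(X\le\mathbb EX-\tau)\le e^{-2\tau^2/m}$.

**Erdős's box theorem** [4]. Fix integers $m,f\ge1$ and a real $c>0$. If $V$ is a sufficiently large finite set, then every subset of $V^m$ of size at least $c|V|^m$ contains a box $W_1\times\dots\times W_m$ with $|W_1|=\dots=|W_m|=f$.

## 2. Proof of Theorem 1

Let $0<\beta<1$ and let $m$ be large. List as $R_1,\dots,R_t$ all $k$-graphs on $[m]$ with minimum codegree at least $\beta m$. The list is nonempty, since it contains the complete $k$-graph.

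Let $P=P(m,\beta)$ be their product. Its vertex set is $[m]^t$, with coordinate projections $\pi_1,\dots,\pi_t$. A $k$-set $e$ is an edge of $P$ if and only if $\pi_i(e)\in E(R_i)$ for every $i$. Every $R_i$ has an edge, so $P$ has one too.

**Lemma 2.** *For every $\beta\in(0,1)$ and $\varepsilon>0$, we have $\gamma(P(m,\beta))\le\beta+\varepsilon$ for all sufficiently large $m$.*

*Proof.* Take $m\ge2k/\varepsilon$ so large that $m^{k-1}e^{-\varepsilon^2m/2}\le1/4$. Let $H$ be an $n$-vertex $k$-graph with $\delta(H)\ge(\beta+\varepsilon)n$, where $n$ is large. We must embed $P$ in $H$.

For $v\in V(H)^m$, let $H_v$ be the $k$-graph on $[m]$ whose edges are the $k$-sets $e$ with $\{v_a:a\in e\}\in E(H)$. Choose $v$ uniformly at random.

Fix a $(k-1)$-set $A\subseteq[m]$, and condition on any distinct values of $v_a$ for $a\in A$. Then $|N_{H_v}(A)|$ is binomial with $m-k+1$ trials and mean at least $(\beta+\varepsilon)m-k\ge(\beta+\varepsilon/2)m$. By Hoeffding's inequality, it is less than $\beta m$ with probability at most $e^{-\varepsilon^2m/2}$. So, with probability at least $1-m^2/n-1/4\ge1/2$, the entries of $v$ are distinct and $H_v$ is one of $R_1,\dots,R_t$.

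Hence, for some $i$, at least $n^m/(2t)$ tuples $v$ have distinct entries and satisfy $H_v=R_i$. By the box theorem, these tuples include a box $W_1\times\dots\times W_m$ with every $|W_a|=|V(P)|$. The sets $W_a$ are pairwise disjoint. For each $e\in E(R_i)$, any choice of one vertex from each $W_a$ with $a\in e$ is an edge of $H$. So any injection sending each $x\in V(P)$ into $W_{\pi_i(x)}$ embeds $P$ in $H$. ∎

**Lemma 3.** *Let $f\ge1$ and $q=k^{f+1}$. Suppose that the vertices of a $k$-graph $L$ are labelled by elements of $\mathbb Z_q$ so that the labels on each edge sum to $1$. If $B_0,B_1,B_2,\dots$ is an infinite sequence of $(k-1)$-sets with $B_{j+1}\subseteq N_L(B_j)$ for all $j$, then these sets cover more than $f$ vertices.*

*Proof.* For $j\ge1$, all vertices of $B_j$ have the same label $x_j$, namely $1$ minus the sum of the labels on $B_{j-1}$. Thus $x_{j+1}=1-(k-1)x_j$, and so
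$$kx_{j+1}-1=(1-k)(kx_j-1)=\dots=(1-k)^j(kx_1-1).$$
Since $q$ is a power of $k$, the element $kx_1-1$ is a unit of $\mathbb Z_q$. The integers $(1-k)^j$ with $0\le j\le f$ are distinct because $k\ge3$. They have absolute value less than $q/2$, so they remain distinct modulo $q$. Hence the labels $x_1,\dots,x_{f+1}$ are distinct. ∎

**Proof of Theorem 1.** Let $0<\varepsilon<1/r$ and $\beta=1-1/r+\varepsilon$. Take $m\ge k/\varepsilon$ large enough for Lemma 2, and put $P=P(m,\beta)$. Then $\gamma(P)\le1-1/r+2\varepsilon$. As $\varepsilon$ is arbitrary, it remains to prove that $\gamma(P)>1-1/r$.

*A property of $P$.* Call a subset of $V(P)$ *proper* if every $\pi_i$ is injective on it. Edges of $P$ are proper, and so are subsets of proper sets. For a proper $(k-1)$-set $A$, the definition of $P$ gives
$$N_P(A)=N_{R_1}(\pi_1A)\times\dots\times N_{R_t}(\pi_tA).\tag{1}$$
In each $R_i$, any $r$ neighbourhoods share at least $m-r(1-\beta)m=r\varepsilon m\ge r(k-1)$ vertices. Listing $r(k-1)$ distinct shared vertices in each coordinate, we obtain:

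> $(\ast)$ The common neighbourhood in $P$ of any $r$ proper $(k-1)$-sets, not necessarily distinct, contains a proper set of size $r(k-1)$.

*The host.* Put $f=|V(P)|$ and $q=k^{f+1}$. For a large integer $u$, take disjoint sets $V_0,\dots,V_{r-1}$ with
$$|V_0|=qu,\qquad |V_i|=(q-1)u\quad(1\le i<r).$$
Label $V_0$ by $\mathbb Z_q$, using each label $u$ times. The edges of $G$ are all $k$-sets that meet at least two parts, together with the $k$-subsets of $V_0$ whose labels sum to $1$.

A $(k-1)$-set $A$ has at most $(q-1)u$ non-neighbours outside $A$. Indeed, there are none if $A$ meets two parts. They lie in $V_i$ if $A\subseteq V_i$ with $i\ge1$. They lie in $q-1$ of the label classes if $A\subseteq V_0$.

The host $G$ has $(r(q-1)+1)u$ vertices. So, once we know that $G$ is $P$-free, letting $u\to\infty$ gives
$$\gamma(P)\ge1-\frac{q-1}{r(q-1)+1}>1-\frac1r.$$

*The host is $P$-free.* Suppose that $P\subseteq G$. For each $1\le i<r$, fix a proper $(k-1)$-set $A_i$, choosing it inside $V_i$ if $V_i$ contains one.

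Let $B$ be any proper $(k-1)$-set. By $(\ast)$, the common neighbourhood of $B,A_1,\dots,A_{r-1}$ in $P$ contains a proper set of size $r(k-1)$. By the pigeonhole principle, $k-1$ of its vertices lie in a single part $V_i$. They form a proper set $B'$.

If $i\ge1$, then $A_i\subseteq V_i$ by our choice of $A_i$. But then $A_i$ and a vertex of $B'$ form an edge inside $V_i$, and $G$ has no such edge. So $i=0$, and we have shown:

> $(\ast\ast)$ For every proper $(k-1)$-set $B$, the set $N_P(B)\cap V_0$ contains a proper $(k-1)$-set.

Applying $(\ast\ast)$ repeatedly gives $(k-1)$-sets $B_0,B_1,\dots\subseteq V(P)\cap V_0$ with $B_{j+1}\subseteq N_P(B_j)$ for all $j$. They cover at most $|V(P)|=f$ vertices, contradicting Lemma 3 for $L=G[V_0]$. ∎

## 3. A strengthening

Write $\Psi(x)=1/(2-x)$. By [2], the map $\Psi$ sends densities to densities, and hence accumulation points to accumulation points. Our argument shows that it sends *every* density to an accumulation point.

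**Theorem 4.** *If $k\ge3$ and $\alpha\in\Gamma^{(k)}$, then $\Psi(\alpha)$ is an accumulation point of $\Gamma^{(k)}$ from above.*

*Proof.* Let $\alpha=\gamma(J)$, and let $K$ be the disjoint union of $k-1$ copies of $J$. Fix any $\beta$ with $\Psi(\alpha)<\beta<1$. By Lemma 2, it suffices to show that $P=P(m,\beta)$ satisfies $\gamma(P)>\Psi(\alpha)$ for all large $m$.

Let $U$ be the neighbourhood of a $(k-1)$-set in a factor $R_i$. Then $|U|\ge\beta m$, and
$$\delta(R_i[U])\ge|U|-(1-\beta)m\ge(2-1/\beta)|U|.$$
Since $2-1/\beta>\alpha$ and $m$ is large, we can find $K$ in $R_i[U]$ by removing copies of $J$ one at a time. Combine such embeddings coordinatewise. By (1), for every proper $(k-1)$-set $B$, the set $N_P(B)$ contains a copy of $K$ in $P$ whose vertex set is proper.

Define $f$, $q$ and the labelled $k$-graph on $V_0$ as before, with $|V_0|=qu$. On a disjoint set $V_1$ of size $\lfloor(q-1)u/(1-\alpha)\rfloor$, place a $J$-free $k$-graph of minimum codegree $(\alpha+o(1))|V_1|$, where $u\to\infty$. Add all $k$-sets that meet both parts, and call the result $G$.

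Every copy of $J$ in $G$ meets $V_0$, so every copy of $K$ has at least $k-1$ vertices in $V_0$. If $P\subseteq G$, then $(\ast\ast)$ therefore holds, and this contradicts Lemma 3 as before. So $G$ is $P$-free.

Every $(k-1)$-set of $G$ has at most $(q-1)u+o(u)$ non-neighbours. Hence
$$\gamma(P)\ge1-\left(\frac q{q-1}+\frac1{1-\alpha}\right)^{-1}>1-\left(1+\frac1{1-\alpha}\right)^{-1}=\Psi(\alpha).\qquad∎$$

Let $D_0=\Gamma^{(k)}$, and let $D_{j+1}$ be the set of accumulation points of $D_j$.

**Corollary 5.** *For all $k\ge3$ and $r\ge1$, we have $1-1/r\in D_r$. For example, $1/2$ is an accumulation point of accumulation points of $\Gamma^{(k)}$.*

*Proof.* Theorem 4 gives $\Psi(D_0)\subseteq D_1$. Since $\Psi$ is continuous and injective on $[0,1]$, it follows that $\Psi(D_j)\subseteq D_{j+1}$ for every $j$. Finally, $0\in D_1$ by Theorem 1, and $\Psi(1-1/r)=1-1/(r+1)$. ∎

## Appendix: the box theorem

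We recall the standard convexity proof. Let $E\subseteq V^m$ have size at least $c|V|^m$. Independently for each $a\in[m]$, let $W_a$ consist of $f$ independent uniform samples from $V$, and let $w_a$ be the first of them. For $0\le a\le m$, let $\mathcal E_a$ be the event
$$W_1\times\dots\times W_a\times\{w_{a+1}\}\times\dots\times\{w_m\}\subseteq E.$$
Then $\Pr(\mathcal E_0)\ge c$. For $a\ge1$, condition on the samples in all coordinates other than $a$. If $\mathcal E_{a-1}$ has conditional probability $g$, then $\mathcal E_a$ has conditional probability $g^f$.

By Jensen's inequality, $\Pr(\mathcal E_a)\ge\Pr(\mathcal E_{a-1})^f$, so $\Pr(\mathcal E_m)\ge c^{f^m}$. The probability that some $W_a$ has a repeated sample is at most $mf^2/|V|$, which is smaller than $c^{f^m}$ when $|V|$ is large. ∎

## References

1. J. Ai, L. Ding, H. Liu and H. Yang, *Vanishing orders, suspensions and zero degree Turán densities*, arXiv:2603.05973.
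2. J. Ai, L. Ding, H. Liu and H. Yang, *Tree suspensions and transfer functions for single degree Turán spectra*, arXiv:2607.06518.
3. L. Ding, A. Lamaison, H. Liu, S. Wang and H. Yang, *On 3-graphs with vanishing codegree Turán density*, J. London Math. Soc. 112 (2025); arXiv:2407.08771.
4. P. Erdős, *On extremal problems of graphs and generalized graphs*, Israel J. Math. 2 (1964), 183–190.
5. W. Hoeffding, *Probability inequalities for sums of bounded random variables*, J. Amer. Statist. Assoc. 58 (1963), 13–30.
6. H. Li, W. Liu, B. Schülke and W. Sun, *Infinitely many accumulation points of codegree Turán densities*, arXiv:2502.13485.
7. D. Mubayi and Y. Zhao, *Co-degree density of hypergraphs*, J. Combin. Theory Ser. A 114 (2007), 1118–1132.
8. S. Piga and B. Schülke, *Hypergraphs with arbitrarily small codegree Turán density*, Bull. London Math. Soc. 58 (2026), e70348; arXiv:2307.02876.
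9. Y. Xiao and H. Yang, *Prescribed number fields in single degree Turán spectra*, arXiv:2611.41011.
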